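\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Mthree}{{\mathcal M}_3}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Periods of Ternary Quartics and Modular Forms]
{Periods of Ternary Quartics and Vector-valued Siegel Modular Forms
of Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11F46, 14H10, 14H45, 14K10}

\begin{abstract}
Cl\'ery, Faber and van der Geer identified the spaces of vector-valued
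Siegel modular forms of degree~$3$ with prescribed vanishing at infinity
with spaces of concomitants of ternary quartics with prescribed vanishing
along the double conics. We give a short proof of their theorem, for all
weights and all orders of vanishing, by means of period integrals.
It uses no compactified moduli space, no geometric invariant theory
and no auxiliary vector-valued modular form.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper gives a short proof of the theorem of Cl\'ery, Faber and
van der Geer \cite[Theorem~11.6]{CFG} that describes all vector-valued
Siegel modular forms of degree~$3$ by concomitants of ternary quartics
(Theorem~\ref{main}). The description of Teichm\"uller modular forms of
genus~$3$ follows (Corollary~\ref{Teich}). The other main result of
\cite{CFG}, on the cohomology of local systems, is independent of this one
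and is not discussed here.

\bigskip
A concomitant $c$ of degree $d$ defines a modular form $\gamma(c)$ on the
moduli space of nonhyperelliptic curves of genus~$3$. The problem is to
determine how $\gamma(c)$ behaves along the hyperelliptic locus and at
infinity. In \cite{CFG} the order along the hyperelliptic locus is found by
reducing to degree $0$ with the help of the cubic invariant, and then
realizing the coarse moduli space $M_3$ as a quotient of an open part of
the blow-up of $\PP^{14}$ along the double conics. The reduction requires
knowing that the form attached to the universal quartic has a simple pole.
This is deduced from a study of a cusp form $\chi_{4,0,8}$, which involves
a theta function of Frobenius and the Schottky form of degree~$4$.
The argument also uses the divisors of Igusa's form $\chi_{18}$ and of
Ichikawa's form $\chi_9$ on the compactified moduli spaces.
The survey \cite{vdG} and the recent application \cite[\S10]{CG} both
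refer to \cite{CFG} for this result, and we know of no other proof.

We keep from \cite{CFG} the plan of comparing orders along two divisors,
but we read these orders off from periods. Let $g$ be a smooth conic and
$h$ a general quartic. The basis of differentials on a plane quartic
depends on the scaling of its equation, and for the curve $g^2+s^2h=0$
the equation whose basis remains a basis at $s=0$ is
$$
f_{s,h}=(g^2+s^2h)/s\,.
$$
If $c$ has order $v$ along the double conics, then $c(f_{s,h})$ visibly
has order $2v-d$ in $s$. For even $d$, an average over the fibres of the
period map then shows that $\gamma(c)$ is a holomorphic Siegel modular
form exactly when $2v\ge d$ (\S\ref{conics}). Since only holomorphy is at
stake, we never have to know how the period map ramifies, or whether the
family is transversal to the hyperelliptic locus. At infinity, the
Picard-Lefschetz formula shows that $e^{2\pi i\tau_{33}}$ is the
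discriminant times a unit (\S\ref{nodes}). The form $\chi_9$ and the form
$\chi_{4,0,8}$ come out of the proof instead of going into it.

The tools are classical. The period formula \eqref{beta} is the
vector-valued version of the one used by Lachaud, Ritzenthaler and Zykin
\cite[\S3.3]{LRZ}. The degeneration to a hyperelliptic curve is found in
Clemens \cite[p.~156]{Clemens}; we use it in the shape given by Lercier,
Liu, Lorenzo Garc\'ia and Ritzenthaler \cite[Proposition~1.2]{LLLR}, who
evaluate invariants on it to determine reduction types. The behaviour of
the period matrix near a nodal curve is treated by Fay
\cite[Ch.~III]{Fay}, and the multiplicity of the discriminant at a double
conic is due to Aluffi and Cukierman \cite{AC}. We include proofs of what
we need from these sources. Apart from textbook facts on curves,
resultants and holomorphic maps, the results that we quote are stated in
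\S\ref{siegel} and \S\ref{quartics}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Siegel Modular Forms and Period Matrices}\label{siegel}

Let $\rho\colon \GL(3,\CC)\to\GL(V_\rho)$ be the irreducible
representation of highest weight $(\rho_1,\rho_2,\rho_3)$, and put
$$
d=\rho_1+\rho_2+\rho_3\,,\qquad
w(\rho)=(\rho_1-\rho_2,\rho_2-\rho_3,\rho_3)\,.
$$
A Siegel modular form of weight $w(\rho)$ is a holomorphic map
$F\colon\HH_3\to V_\rho$ on the Siegel upper half space such that
$$
F(M\cdot\tau)=\rho(M_{21}\tau+M_{22})\,F(\tau)\qquad\text{for all }
M=\begin{pmatrix}M_{11}&M_{12}\\ M_{21}&M_{22}\end{pmatrix}
\in\Gamma_3=\mathrm{Sp}(6,\ZZ).
$$
Write $\tau'\in\HH_2$ for the upper left block of $\tau$, and put
$z=(\tau_{13},\tau_{23})$ and $q=e^{2\pi i\tau_{33}}$. By the Koecher
principle \cite[p.~140]{FC} the Fourier-Jacobi expansion of $F$ contains
no negative powers of $q$. So for $F\ne0$ we have
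\begin{equation}\label{FJ}
F(\tau)=\sum_{k\ge n}F_k(\tau',z)\,q^k,\qquad F_n\neq0,\quad n\ge0,
\end{equation}
with $F_k$ holomorphic on $\HH_2\times\CC^2$. The integer $n$ is the
order of $F$ along the divisor $D$ at infinity; for our purposes this can
be taken as the definition.

The product of the $36$ even theta constants is a nonzero Siegel modular
form $\chi_{18}$ of weight $(0,0,18)$, see \cite[Lemma~10]{Igusa}. Its order
along $D$ is at least $2$, because the $16$ factors whose upper
characteristic has an odd third entry are divisible by $q^{1/8}$. We need
$\chi_{18}$ only to identify our isomorphism with that of~\cite{CFG}.

A marking of a smooth curve of genus $3$ is a symplectic basis $a_i,b_i$
of its first integral homology group. If $\omega=(\omega_1,\omega_2,\omega_3)$
is a basis of the holomorphic differentials, we put
$$
P=\Big(\int_{a_i}\omega_j\Big),\qquad
\tau=\Big(\int_{b_i}\omega_j\Big)P^{-1}\in\HH_3\,.
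$$
Thus $\omega P^{-1}$ is the normalized basis and $\tau$ is the period
matrix. Changing the marking by $M\in\Gamma_3$ has the effect
\begin{equation}\label{marking}
(\tau,P)\mapsto\big(M\cdot\tau,\,(M_{21}\tau+M_{22})P\big).
\end{equation}
We use two classical theorems.
\begin{itemize}
\item[(T)] If two marked curves have the same period matrix, then there is
an isomorphism between them that takes one marking to plus or minus the
other (Torelli, see \cite[Theorem~12.1]{Milne}).
\item[(J)] A point of $\HH_2$ or $\HH_3$ is the period matrix of a smooth
curve if and only if the corresponding principally polarized abelian
variety is not a product \cite{OU}. In particular, the period matrices
are dense in $\HH_2$, and in $\HH_3$ they form the complement $J$ of a
closed analytic subset of codimension~$2$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quartic Curves and Concomitants}\label{quartics}

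Let $Q$ be the space of quartic forms in the row vector $x=(x_1,x_2,x_3)$.
As in \cite[\S9]{CFG}, we let $A\in\GL(3,\CC)$ act by
$$
(A\cdot f)(x)=\det(A)^{-1}f(xA),
$$
so that a scalar matrix $\lambda$ acts as multiplication by $\lambda$.
A map $c$ from an invariant open subset of $Q$ to $V_\rho$ is called
equivariant if $c(A\cdot f)=\rho(A)c(f)$. It is then homogeneous of
degree~$d$. A concomitant of type $(d,\rho)$ is an equivariant polynomial
map $Q\to V_\rho$.

The discriminant $\Xi(f)$ is, up to a constant, the resultant of the
partial derivatives $\partial_1f,\partial_2f,\partial_3f$. It is an
irreducible polynomial and a concomitant of type $(27,(9,9,9))$. Its zeros
are the singular quartics, and a general zero has a node as its only
singularity \cite[Ch.~1 and 13]{GKZ}. We write $U\subset Q$ for the set where
$\Xi\ne0$.

For $f\in U$ the curve $C_f\subset\PP^2$ has the basis of differentials
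$$
\omega_f=\Res\,\frac{x\,\Omega}{f}\,,\qquad
\Omega=x_1\,dx_2\wedge dx_3+x_2\,dx_3\wedge dx_1+x_3\,dx_1\wedge dx_2\,.
$$
We fix the sign of the residue so that $\omega_f=x\,dx_1/\partial_2f$ in
the chart $x_3=1$. The isomorphism $C_{A\cdot f}\to C_f$ given by
$x\mapsto xA$ pulls $\omega_f$ back to $\omega_{A\cdot f}A$. For
corresponding markings, replacing $f$ by $A\cdot f$ therefore has the effect
\begin{equation}\label{action}
(\tau,P)\mapsto(\tau,PA^{-1}).
\end{equation}

For a Siegel modular form $F$ of weight $w(\rho)$ and $f\in U$ we put
\begin{equation}\label{beta}
\beta(F)(f)=\rho(P)^{-1}F(\tau).
\end{equation}
By \eqref{marking} this does not depend on the marking of $C_f$, and by
\eqref{action} the holomorphic map $\beta(F)\colon U\to V_\rho$ is
equivariant.

Let $\EE_\rho$ be the bundle on the moduli stack $\Mthree$ obtained by
applying $\rho$ to the Hodge bundle. A holomorphic equivariant map
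$c\colon U\to V_\rho$ is the same thing as a holomorphic section
$\gamma(c)$ of $\EE_\rho$ over the nonhyperelliptic locus. This section has
the value $c(f)$ in the basis $\omega_f$, hence the value $\rho(P)c(f)$ in
the normalized basis. So $\gamma(c)$ is the pullback of $F$ if and only if
$c=\beta(F)$, and in that case we identify $\gamma(c)$ with $F$.
These are the maps $\beta$ and $\gamma$ of \cite[\S10]{CFG}.

\begin{lemma}\label{descent}
If $c\colon U\to V_\rho$ is equivariant and $d$ is even, then
$\rho(P)c(f)$ depends only on the period matrix $\tau$ of the marked
curve $C_f$.
\end{lemma}

\begin{proof}
Let $C_{\tilde f}$ be a second marked quartic with period matrix $\tau$.
As both curves are canonically embedded, the isomorphism
$C_{\tilde f}\to C_f$ provided by (T) has the form $x\mapsto xA$. We can
scale $A$ so that $\tilde f=A\cdot f$. Then $\tilde P=\pm PA^{-1}$, and
$\rho(\tilde P)c(\tilde f)=(\pm1)^d\rho(P)c(f)$.
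\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Order along the Locus of Nodal Quartics}\label{nodes}

\begin{proposition}\label{infinity}
Let $F\neq0$ be a Siegel modular form of order $n$ along $D$. Then
$\beta(F)/\Xi^n$ is a polynomial map that is not divisible by $\Xi$.
In particular, $\beta$ is injective.
\end{proposition}

\begin{proof}
Let $f_0$ be a quartic whose only singularity is a node, say in the chart
$x_3=1$. For $f$ near $f_0$ the Morse lemma gives local coordinates
$u_1,u_2$ at the node in which $f=u_1u_2+\varepsilon(f)$. The critical value
$\varepsilon$ satisfies $\varepsilon(f+\lambda x_3^4)=\varepsilon(f)+\lambda$,
so it is a local coordinate on $Q$. It has the same zeros as the reduced
equation $\Xi$, and hence differs from it by a unit.

Let $Y$ be the normalization of $C_{f_0}$, a curve of genus $2$ with
canonical class $K$, and let $p,p'\in Y$ be the points over the node. Choose
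cycles $a_1,a_2,b_1,b_2$ that mark $Y$ and avoid $p$ and $p'$, and let
$a_3$ be a small loop around $p$. These five cycles miss the node. They
therefore move to all nearby curves $C_f$, singular or not, and the periods
of $\omega_f$ over them are holomorphic in $f$. On a smooth $C_f$ we
complete them to a marking by a cycle $b_3$, which is unique up to
multiples of $a_3$.

The entries of $\omega_{f_0}$ form a basis of $H^0(Y,K+p+p')$. An element
of this space with zero periods over $a_1,a_2,a_3$ has no residues, so it
is holomorphic, and then it is zero. Hence $P$ is invertible at $f_0$.
It follows that the first two rows of $\tau$, that is, $\tau'$ and $z$, are
holomorphic near $f_0$. At $f_0$ the matrix $\tau'$ is the period matrix of
$Y$, and $z$ is the vector of $b$-periods of the normalized differential of
the third kind. By Riemann's bilinear relations, $z$ represents the point
$p-p'$ of $\mathrm{Jac}(Y)$.

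When $f$ turns once around $\varepsilon=0$, the Picard-Lefschetz formula
changes $b_3$ into $b_3\pm a_3$, and so $\tau_{33}$ into $\tau_{33}\pm1$.
Thus $q$ is a single-valued holomorphic function on $\varepsilon\neq0$ with
$0<|q|<1$ and winding number $\pm1$. Being bounded, it extends
holomorphically, and it must be $\Xi$ times a unit. By \eqref{FJ}, the map
$$
\beta(F)/\Xi^n=(q/\Xi)^n\,\rho(P)^{-1}
\big(F_n(\tau',z)+F_{n+1}(\tau',z)\,q+\cdots\big)
$$
is holomorphic near $f_0$, and it vanishes at $f_0$ if and only if
$F_n(\tau',z)$ does. The remaining singular quartics have codimension at
least $2$ in $Q$, so $\beta(F)/\Xi^n$ is entire. As it is homogeneous, it
is a polynomial.

It remains to find one $f_0$ at which $F_n(\tau',z)\ne0$. By (J) there is
a marked curve $Y$ of genus $2$ with $F_n(\tau',\cdot)\neq0$. The zeros of
$F_n(\tau',\cdot)$ have an image of measure zero in $\mathrm{Jac}(Y)$.
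Choose $\zeta\in\mathrm{Jac}(Y)$ outside this image and outside the curve
$\{2r-K: r\in Y\}$, which contains~$0$. By Riemann-Roch we can write
$\zeta=p-p'$, and our choice ensures that $p\neq p'$ and $p+p'\not\sim K$.
Then $|K+p+p'|$ maps $Y$ onto a quartic with one node, obtained by
identifying $p$ and $p'$. This is the required~$f_0$.
\end{proof}

As a first consequence we recover, up to its constant, Klein's formula
\cite{Klein}, \cite[Theorem~4.1.2]{LRZ}.

\begin{corollary}\label{Kleinformula}
The invariant $\beta(\chi_{18})$ is a nonzero constant multiple of $\Xi^2$.
\end{corollary}

\begin{proof}
It is a nonzero polynomial of degree $54$ that is divisible by $\Xi^2$.
\end{proof}

From now on we scale $\Xi$ so that $\beta(\chi_{18})=\Xi^2$. Then
$$
\chi_9=\gamma(\Xi)
$$
is a square root of $\chi_{18}$, and so it extends holomorphically over
$\Mthree$. It is the form of Ichikawa \cite{Ichikawa} that is used
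in \cite{CFG}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Double Conics and Hyperelliptic Curves}\label{conics}

Fix the conic $g=x_1^2+x_2^2+x_3^2$. For a concomitant $c\ne0$, let $v(c)$
be the order of $c(g^2+th)$ at $t=0$ for a general quartic $h$. Since all
smooth conics are equivalent, $v(c)$ is the order of $c$ along the locus
$DC$ of double conics in the sense of \cite[\S11]{CFG}.

For $(s,h)\in\CC\times Q$ consider the complete intersection
\begin{equation}\label{family}
X_{s,h}:\qquad g-sy=0,\qquad y^2+h=0
\end{equation}
in the total space of $\mathcal O_{\PP^2}(2)$, with fibre coordinate $y$.
For $s\ne0$ we can eliminate $y$, and $X_{s,h}$ is the plane curve with
equation
$$
f_{s,h}=(g^2+s^2h)/s\,.
$$
For $s=0$ it is the double cover of the conic branched at the zeros of $h$.
Let $W\subset\CC\times Q$ be the Zariski open set, of dimension $16$, over
which \eqref{family} is a smooth family of curves. Every smooth curve of
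genus $3$ occurs in this family. This is clear for plane quartics. For
hyperelliptic curves it holds because restriction to the conic maps $Q$
onto the space of binary octics; the kernel has dimension~$6$.

\begin{lemma}\label{frame}
The basis $\omega_{f_{s,h}}$ extends to a basis of the holomorphic
differentials on $X_{s,h}$ that varies holomorphically over all of $W$.
\end{lemma}

\begin{proof}
In the chart $x_3=1$ we have on $X_{s,h}$, for $s\ne0$,
$$
\partial_2f_{s,h}=2y\,\partial_2g+s\,\partial_2h
=\det\frac{\partial(g-sy,\;y^2+h)}{\partial(x_2,y)}\,.
$$
So $dx_1/\partial_2f_{s,h}$ is the Poincar\'e residue form of the complete
intersection \eqref{family}, which is a regular and nowhere vanishing
relative differential in this chart over all of $W$. The other two charts
are treated in the same way. The products of this form with $x_1,x_2,x_3$
remain linearly independent for $s=0$, since the conic does not lie in a line.
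\end{proof}

Consequently, after a local choice of marking, $\tau$, $P$ and $P^{-1}$
are holomorphic near every point of $W$.

\begin{proposition}\label{criterion}
Let $c\colon U\to V_\rho$ be holomorphic and equivariant, with $d$ even.
Then $c=\beta(F)$ for a Siegel modular form $F$ of weight $w(\rho)$ if and
only if $c(f_{s,h})$ extends to a holomorphic map on $W$.
\end{proposition}

\begin{proof}
If $c=\beta(F)$, then $\rho(P)^{-1}F(\tau)$ is such an extension.

Conversely, suppose that $c(f_{s,h})$ extends. By Lemma~\ref{descent} we
can define $F(\tau)=\rho(P)c(f)$ on the set $J^{\rm nh}\subset J$ of period
matrices of nonhyperelliptic curves. By \eqref{marking} this function
satisfies the transformation law. Let $\tau_0\in J$. Choose a point
$(s_0,h_0)\in W$ and a marking of the nearby curves such that
$\tau(s_0,h_0)=\tau_0$. The map $G=\rho(P)c(f_{s,h})$ is holomorphic near
$(s_0,h_0)$.

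The fibre of the period map over $\tau_0$ has dimension at most $10$,
because by (T) its curves are all isomorphic. Indeed, if $s_0\ne0$, then
on the fibre $f_{s,h}$ stays in one $\GL(3)$-orbit, which leaves at most $1+9$
parameters. If $s_0=0$, then on the fibre $s=0$ and the octic defined by
$h$ stays in one $\GL(2)$-orbit, which leaves at most $4+6$ parameters.

A general affine subspace of dimension $6$ through $(s_0,h_0)$ therefore
meets the fibre in a set in which $(s_0,h_0)$ is isolated. As
$\dim\HH_3=6$, the period map restricts to a finite branched covering
$S\to N$ from a neighbourhood $S$ of $(s_0,h_0)$ in this subspace onto a
neighbourhood $N$ of $\tau_0$. The average of $G$ over the fibres of this
covering, counted with multiplicities, is holomorphic on $N$. (For these
two facts on finite holomorphic maps see \cite[Ch.~5, \S2]{GH}.)

Over a point $\tau\in N\cap J^{\rm nh}$ every term of the average is
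$F(\tau)$. Such points are dense in $N$, since $s\neq0$ on a dense subset
of $S$. Hence the averages glue to a holomorphic extension of $F$ to $J$.
The complement of $J$ has codimension $2$, so $F$ extends to $\HH_3$, and
the transformation law persists by continuity.
\end{proof}

For a concomitant $c\neq0$ the criterion is easy to check, because
\begin{equation}\label{order}
c(f_{s,h})=s^{-d}\,c(g^2+s^2h)\quad\text{has order $2v(c)-d$ along $s=0$.}
\end{equation}

\begin{lemma}\label{disc}
The function $\Xi(f_{s,h})$ is $s$ times a unit on $W$. Equivalently,
$v(\Xi)=14$.
\end{lemma}

\begin{proof}
This rational function has no zeros or poles on $W$ outside the
irreducible divisor $s=0$, so it is $s^e$ times a unit. We may thus
compute $e$ with any single $h$ for which $(0,h)\in W$. Take
$h=x_1^4+x_2^4+x_3^4$, which meets the conic in the eight distinct points
$(1:\pm\xi:\pm\xi^2)$, with $\xi$ a primitive cube root of unity. We have
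$$
\partial_i(g^2+th)=4x_i\,(g+tx_i^2).
$$
The resultant is multiplicative in each argument. So, up to a constant,
$\Xi(g^2+th)$ is a product over the subsets $I\subset\{1,2,3\}$, where we
choose the factor $g+tx_i^2$ for $i\in I$ and the factor $x_i$ for
$i\notin I$. The empty set contributes $1$. For $\#I=k\geq1$ we put $x_i=0$
for $i\notin I$ and are left with $k$ linear forms in the squares of the
other variables. Their determinant is $t^{k-1}(t+k)$, and their resultant
is the $2^{k-1}$th power of it. Hence $\Xi(g^2+th)$ is a nonzero constant times
$$
(t+1)^3\,\big(t(t+2)\big)^{6}\,\big(t^2(t+3)\big)^4 .
$$
This has order $14$ in $t$, and $e=2\cdot14-27=1$.
\end{proof}

The product above is a special case of the known discriminant of a Ciani
quartic, cf.~\cite[Example~3.1.2]{LRZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concomitants and Modular Forms}

\begin{notation}
Let $m$ and $n$ be integers, possibly negative. Following \cite{CFG}, we
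write $C_{d,\rho}(-m\,DC)$ for the space of concomitants $c$ of type
$(d,\rho)$ with $v(c)\ge m$, and $S^n_{i,j,k}$ for the space of Siegel
modular forms of weight $(i,j,k)$ whose order along $D$ is at least $n$.
In both cases $0$ has infinite order.
\end{notation}

\begin{theorem}[Cl\'ery, Faber and van der Geer]\label{main}
Let $\rho$ be any highest weight, let $m\in\ZZ$ and put $n=d-2m$. Then
$c\mapsto\gamma(c)\chi_9^n$ defines an isomorphism
$$
C_{d,\rho}(-m\,DC)\ \overset{\sim}{\longrightarrow}\
S^n_{\rho_1-\rho_2,\,\rho_2-\rho_3,\,\rho_3+9n}\,.
$$
\end{theorem}

\begin{proof}
Put $\rho'=\rho\otimes\det^{9n}$. If $c\neq0$ is a concomitant of type
$(d,\rho)$, then $c\,\Xi^n$ is a regular equivariant map $U\to V_{\rho'}$
of even degree $d+27n$. By \eqref{order} and Lemma~\ref{disc}, its value
at $f_{s,h}$ has order
$$
2v(c)-d+n=2\,(v(c)-m)
$$
along $s=0$. So by Proposition~\ref{criterion} we have $c\,\Xi^n=\beta(F)$
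for some Siegel modular form $F$ of weight $w(\rho')$ if and only if
$v(c)\ge m$.

On the other hand, let $F$ be a Siegel modular form of weight $w(\rho')$.
By Proposition~\ref{infinity} we have $\beta(F)=c\,\Xi^n$ for some
concomitant $c$ of type $(d,\rho)$ if and only if $F$ has order at least
$n$ along $D$.

Since $\beta$ is injective, the relation $\beta(F)=c\,\Xi^n$ is a linear
bijection between the two spaces. Applying $\gamma$ to it gives
$F=\gamma(c)\chi_9^n$.
\end{proof}

A Teichm\"uller modular form of weight $w(\rho)$ is a holomorphic section
of $\EE_\rho$ on $\Mthree$. The description of these forms in
\cite[\S7 and \S11]{CFG} follows as well.

\begin{corollary}\label{Teich}
The map $\gamma$ identifies $C_{d,\rho}(-\lceil d/2\rceil DC)$ with the
space of Teichm\"uller modular forms of weight $w(\rho)$. These are the
Siegel modular forms of that weight if $d$ is even, and the products of
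$\chi_9$ with Siegel modular forms if $d$ is odd.
\end{corollary}

\begin{proof}
Write a Teichm\"uller modular form as $\gamma(c)$, with $c$ holomorphic and
equivariant on $U$. By Lemma~\ref{frame}, $c(f_{s,h})$ extends to $W$.
If $d$ is even, Proposition~\ref{criterion} applies to $c$. If $d$ is odd,
then $c(f_{s,h})$ is odd in $s$, because $f_{-s,h}=-f_{s,h}$; so by
Lemma~\ref{disc} the proposition applies to $c/\Xi$. As $\chi_9$ is
holomorphic on $\Mthree$, this proves the second assertion. The first is
now Theorem~\ref{main} with $n=0$ or $n=-1$.
\end{proof}

We end with the form from which the original proof starts.

\begin{example}
Take $\rho=(3,-1,-1)$ and $m=0$, so that $d=n=1$. Here $V_\rho=Q$, and by
Schur's lemma every concomitant of type $(1,\rho)$ is a multiple of the
identity. Hence the space of cusp forms of weight $(4,0,8)$ has
dimension~$1$. A generator is given on $J^{\rm nh}$ by
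$$
\chi_{4,0,8}(\tau)=\Xi(f_\tau)\,f_\tau\,,
$$
where $f_\tau=P\cdot f$ is the equation of the canonical curve, unique up
to sign, whose basis of differentials is the normalized one.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AC} P. Aluffi, F. Cukierman:
\emph{Multiplicities of discriminants.}
Manuscripta Math. \textbf{78} (1993), 245--258.

\bibitem{Clemens} C. H. Clemens:
\emph{A scrapbook of complex curve theory.} Plenum Press, 1980.

\bibitem{CFG} F. Cl\'ery, C. Faber, G. van der Geer:
\emph{Concomitants of ternary quartics and vector-valued Siegel and
Teichm\"uller modular forms of genus three.}
Selecta Math. \textbf{26} (2020), no.~55; arXiv:1908.04248.

\bibitem{CG} F. Cl\'ery, G. van der Geer:
\emph{Rings of hyperelliptic and Siegel modular forms of genus three.}
arXiv:2612.13191.

\bibitem{FC} G. Faltings, C.-L. Chai:
\emph{Degeneration of abelian varieties.} Springer, 1990.

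\bibitem{Fay} J. D. Fay:
\emph{Theta functions on Riemann surfaces.}
Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem{vdG} G. van der Geer:
\emph{Siegel modular forms of degree two and three and invariant theory.}
arXiv:2102.02245.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky:
\emph{Discriminants, resultants, and multidimensional determinants.}
Birkh\"auser, 1994.

\bibitem{GH} P. Griffiths, J. Harris:
\emph{Principles of algebraic geometry.} Wiley, 1978.

\bibitem{Ichikawa} T. Ichikawa:
\emph{Teichm\"uller modular forms of degree $3$.}
Amer. J. Math. \textbf{117} (1995), 1057--1061.

\bibitem{Igusa} J.-I. Igusa:
\emph{Modular forms and projective invariants.}
Amer. J. Math. \textbf{89} (1967), 817--855.

\bibitem{Klein} F. Klein:
\emph{Zur Theorie der Abel'schen Functionen.}
Math. Ann. \textbf{36} (1890), 1--83.

\bibitem{LRZ} G. Lachaud, C. Ritzenthaler, A. Zykin:
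\emph{Jacobians among abelian threefolds: a formula of Klein and a question
of Serre.} Math. Res. Lett. \textbf{17} (2010), 323--333.
Numbering as in arXiv:0802.4017.

\bibitem{LLLR} R. Lercier, Q. Liu, E. Lorenzo Garc\'ia, C. Ritzenthaler:
\emph{Reduction type of smooth plane quartics.}
Algebra Number Theory \textbf{15} (2021), 1429--1468; arXiv:1803.05816.

\bibitem{Milne} J. S. Milne:
\emph{Jacobian varieties.} In: Arithmetic geometry
(G. Cornell, J. H. Silverman, eds.), Springer, 1986, 167--212.

\bibitem{OU} F. Oort, K. Ueno:
\emph{Principally polarized abelian varieties of dimension two or three are
Jacobian varieties.}
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 377--381.

\end{thebibliography}

\end{document}
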